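\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{cla1}{Claim 1}
\newtheorem*{cla2}{Claim 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newenvironment{claimproof}{\par\noindent\emph{Proof of claim.}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\med}{\operatorname{med}}

\begin{document}

\title[Congruence quasi-identities and weak Maltsev conditions]
{A congruence quasi-identity need not be a weak Maltsev condition}
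\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two varieties of finite signature that satisfy the same strong
Maltsev conditions but not the same congruence quasi-identities. Hence the
theorem of Pixley and Wille does not extend from lattice identities to lattice
quasi-identities. We also prove that the satisfaction of a fixed congruence
quasi-identity by finitely presented varieties can be $\Pi^1_1$-complete, and
that a congruence quasi-identity of a variety may fail in its idempotent reduct.
\end{abstract}

\maketitle

\section{Introduction}

Pixley~\cite{P} and Wille~\cite{W} proved that the varieties whose congruence
lattices satisfy a given lattice identity are characterized by a weak Maltsev
condition, that is, by a conjunction of Maltsev conditions. These conditions are
idempotent, and they can be computed from the identity. For identities that imply
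modularity, Cz\'edli and Horv\'ath~\cite{CHo} showed that a single Maltsev
condition is enough.

Several important congruence properties are given by lattice quasi-identities,
also called Horn sentences. The main examples are the two semidistributive laws.
The connection between such sentences and Maltsev conditions has been studied
since J\'onsson's survey~\cite{J}. Cz\'edli found weak Maltsev conditions for the
semidistributive laws in~\cite{C1,C2}. Later both laws turned out to be Maltsev
conditions, see~\cite{KS,L} for meet semidistributivity and~\cite{KK} for join
semidistributivity. Further examples are treated in~\cite{C4}.

Two general theorems were published in 1984. In~\cite{C3}, Cz\'edli associated a
Maltsev condition with every lattice quasi-identity, provided that only congruence
$n$-permutable varieties are considered. In~\cite{CD}, Cz\'edli and Day allowed
arbitrary varieties and restricted the quasi-identity instead. They proved that if
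the lattice presented by the premises satisfies Whitman's condition, then the
quasi-identity is characterized by a conjunction of idempotent Maltsev conditions.
This theorem is one of the tools of Kearnes and Kiss in~\cite{KK}. The two papers
leave the following problem, which to our knowledge has remained open.
\begin{quote}
\emph{Is every congruence quasi-identity equivalent to a weak Maltsev condition?}
\end{quote}

We answer the question in the negative. We give an explicit quasi-identity $Q$ and
two varieties of finite signature that satisfy exactly the same strong Maltsev
conditions, such that $Q$ holds in the congruence lattices of the first variety and
fails in a congruence lattice of the second. So no Boolean combination of Maltsev
conditions, however large, characterizes $Q$. In particular, Whitman's condition
cannot be omitted from the theorem of Cz\'edli and Day.

The other two features of the Pixley--Wille theorem, effectiveness and idempotency,
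are lost as well. We prove that the set of finite presentations of varieties that
satisfy $Q$ is $\Pi^1_1$-complete, whereas for a congruence identity this set is
always $\Pi^0_2$. We also give a quasi-identity $Q_0$ that holds in the congruence
permutable variety generated by a twelve-element algebra, but fails in the
idempotent reduct of this variety.

The reason behind the main example is as follows. One premise of $Q$ puts a meet of
congruences below a join. In the second variety, the meet contains an infinite
sequence of pairs given by terms. Each pair is connected by a finite chain in the
join, but the lengths of these chains are unbounded. The first variety has one more
such pair, which behaves like a limit of the sequence, and a chain of any finite
length for this pair yields the conclusion of $Q$.

We borrow three ingredients from earlier work. Our algebras consist of ``inner''
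algebras placed over the points of an ``outer'' algebra, as in Polin's
variety~\cite{Po}, see also~\cite{DF}. Multiplication by~$2$ is expressed in lattice
terms by means of Huhn's diamonds~\cite{H}. Finally, it is known that Horn sentences
in submodule lattices can distinguish rings of the same characteristic,
see~\cite{CHu}, and $Q_0$ is a sentence of this kind.

In Section~2, we define $Q$ and $Q_0$, and collect some facts on frames and on
semilattices of abelian groups. In Section~3, we give identities that force $Q$.
In Section~4, we construct relational structures in which $Q$ fails, and find
polymorphisms of them that satisfy finitely many of these identities. The three
theorems are proved in Section~5.

\section{Preliminaries}

\subsection{Maltsev conditions and congruence quasi-identities}

We write $\N$ for the set of non-negative integers. The congruence lattice
$\Con\alg A$ of an algebra $\alg A$ is a sublattice of the lattice $\Eq(A)$ of all
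equivalences on $A$. Its least element is denoted by $0$. A \emph{lattice
quasi-identity} is a universally quantified implication with finitely many premises,
where the premises and the conclusion are equations or inequalities between lattice
terms. We say that a variety $\var V$ \emph{satisfies} a lattice quasi-identity if it
holds in $\Con\alg A$ for all $\alg A\in\var V$.

\begin{definition}
A \emph{strong Maltsev condition} is a finite set $M$ of identities. A variety
\emph{satisfies} $M$ if the operation symbols of $M$ can be replaced by terms so that
the resulting identities hold in the variety. We call $M$ \emph{idempotent} if it
implies $f(x,\dots,x)=x$ for each of its symbols $f$. A \emph{Maltsev condition} is the
disjunction of a sequence of strong Maltsev conditions, each of which implies the
next. A \emph{weak Maltsev condition} is the conjunction of a set of Maltsev
conditions. We do not require this set to be countable.
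\end{definition}

The \emph{idempotent reduct} $\var V_{\Id}$ of $\var V$ is the variety whose operation
symbols are the idempotent terms of $\var V$, and whose identities are those that hold
for these terms in $\var V$. The varieties $\var V$ and $\var V_{\Id}$ satisfy the same
idempotent strong Maltsev conditions.

\subsection{Frames and the two quasi-identities}

We say that the elements $\zeta_1,\dots,\zeta_4$ of a lattice form a \emph{frame} with
bottom $\omega$ and top $\alpha$ if
\begin{equation}\tag{F}
\zeta_i\wedge(\zeta_j\vee\zeta_k)=\omega
\quad\text{and}\quad
\zeta_i\vee\zeta_j\vee\zeta_k=\alpha
\quad\text{for all pairwise different } i,j,k.
\end{equation}
This is a $3$-diamond in the sense of~\cite{H}. Throughout the paper, $p,q,r$ and $u$
denote the lattice terms
\begin{align*}
p&=(\zeta_1\vee\zeta_2)\wedge(\zeta_3\vee\zeta_4), &
q&=(\zeta_1\vee\zeta_3)\wedge(\zeta_2\vee\zeta_4),\\
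r&=(\zeta_2\vee\zeta_3)\wedge(\zeta_1\vee\zeta_4), &
u&=\alpha\wedge\bigl(\beta\vee(\alpha\wedge(\gamma\vee\sigma))\bigr).
\end{align*}

\begin{definition}
The quasi-identity $Q$ has the variables
$\omega,\alpha,\zeta_1,\dots,\zeta_4,\beta,\gamma,\sigma$. Its premises are (F) and
\[
\omega\le\beta\wedge\gamma\wedge\sigma,\qquad
\sigma\le\alpha,\qquad
\alpha\wedge(\beta\vee\gamma)=\omega,\qquad
p\wedge(q\vee r)\le\beta\vee\gamma\vee\sigma,
\]
and its conclusion is
\[
p\le q\vee r\vee\bigl(\zeta_1\wedge(\zeta_2\vee u)\bigr).
\]
The premises of the quasi-identity $Q_0$ are (F) and
\begin{equation}\label{q0}
p\wedge(q\vee r)\le\zeta_2\vee\bigl(\zeta_1\wedge(p\vee q\vee r)\bigr),
\end{equation}
and its conclusion is $\alpha=\omega$.
\end{definition}

In both cases the premises imply that all variables are above $\omega$. So, when we
verify $Q$ or $Q_0$ in a variety, we may factor by $\omega$ and assume that $\omega=0$.

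For an abelian group $H$, let $\Sub(H)$ be its subgroup lattice, and let
$H[2]=\{x\in H\colon 2x=0\}$. For any abelian group $K$, the three coordinate axes and
the diagonal of $K^3$, in this order, form a frame in $\Sub(K^3)$. We call it the
\emph{standard frame}.

\begin{lemma}\label{frame}
Let $H$ be an abelian group, and let $\zeta_1,\dots,\zeta_4$ be a frame in $\Sub(H)$
with bottom $0$ and top $H$. Then the following hold.
\begin{enumerate}
\item $p\wedge(q\vee r)=p\cap H[2]$.
\item The inequality \eqref{q0} holds if and only if $H[2]\subseteq 2H$.
\item $p\le q\vee r$ if and only if $2H=0$.
\item If $X$ is a subgroup that contains $2x$ for all $x\in p$, then
$p\le q\vee r\vee(\zeta_1\wedge(\zeta_2\vee X))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F), we have $H=\zeta_1\oplus\zeta_2\oplus\zeta_3$, and the projection of $\zeta_4$ to
each summand is bijective. So we may assume that $H=K^3$ with the standard frame. Then
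\[
p=\{(x,x,0)\colon x\in K\},\quad
q=\{(x,0,x)\colon x\in K\},\quad
r=\{(0,x,x)\colon x\in K\}.
\]
Hence $q\vee r=\{(x,y,x+y)\colon x,y\in K\}$, which gives (1) and (3). We also obtain
$\zeta_1\wedge(p\vee q\vee r)=2K\times0\times0$. So the right side of \eqref{q0} is
$2K\times K\times0$, and (2) follows from (1). In (4), we have
$(2x,0,0)=(2x,2x,0)-(0,2x,0)\in\zeta_1\wedge(\zeta_2\vee X)$, and
$(x,x,0)=(2x,0,0)-(x,0,x)+(0,x,x)$.
\end{proof}

\subsection{Semilattices of abelian groups}

All of our varieties have a binary operation $+$ and a ternary operation $m$, and possibly
many other operations. We write $nx$ for the sum of $n$ copies of $x$, and $x^\circ$ for
$4x$. We shall use the identities
\begin{gather}
(x+y)+z=x+(y+z),\qquad x+y=y+x,\qquad 5x=x,\tag{S1}\\
m(x,x,y)=m(x,y,x)=m(y,x,x)=x^\circ.\tag{S2}
\end{gather}

Let $\alg A$ satisfy (S1). Then $x+x^\circ=x$, $x^\circ+x^\circ=x^\circ$ and
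$(x+y)^\circ=x^\circ+y^\circ$. So $E=\{x^\circ\colon x\in A\}$ is a semilattice under $+$,
and $x\mapsto x^\circ$ fixes the elements of $E$. For $e\in E$, the set
$A_e=\{x\in A\colon x^\circ=e\}$ is an abelian group with zero element $e$, in which the
inverse of $x$ is $3x$.

We write $x\preceq y$ for $x+y=y$. This relation is transitive, and $x\preceq y$ implies
$x+e\preceq y+e$ for every $e\in E$.

For $\varphi\in\Con\alg A$ and $e\in E$, let
\[
\varphi_e=\{x\in A_e\colon (x,e)\in\varphi\}.
\]
This is a subgroup of $A_e$, and its cosets are the blocks of the restriction of $\varphi$ to
$A_e$. We call $\varphi$ \emph{vertical} if $(x,y)\in\varphi$ implies $x^\circ=y^\circ$. The
next lemma is a variant of the well-known description of congruences of inverse semigroups by
kernels and traces.

\begin{lemma}\label{vertical}
Let $\alg A$ satisfy {\rm(S1)} and {\rm(S2)}. Then the following hold.
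\begin{enumerate}
\item If $\alpha$ is a vertical congruence, then so is every congruence below $\alpha$, and
$\varphi\mapsto(\varphi_e)_{e\in E}$ is a lattice embedding of the interval $[0,\alpha]$ into
$\prod_{e\in E}\Sub(\alpha_e)$.
\item The top of a frame with bottom $0$ in $\Con\alg A$ is vertical.
\item Let $\theta,\sigma\in\Con\alg A$ where $\sigma$ is vertical, and let
$x\in(\theta\vee\sigma)_e$. Then there is an $f\in E$ such that $e\preceq f$,
$(e,f)\in\theta$ and $x+f\in\theta_f+\sigma_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertical congruence $\varphi$ is the disjoint union of the group congruences of the $A_e$ that
belong to the subgroups $\varphi_e$. This gives (1).

To prove (2), notice that the term $x^\circ$ maps any chain between two elements of $E$ to a chain
in $E$. So restriction to $E$ preserves joins of congruences, and it clearly preserves meets. The
restrictions are preserved by $m(x,y,z)^\circ$, which is a majority operation on $E$. Hence they
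form a distributive lattice. In a distributive lattice, (F) implies
\[
\zeta_1=\zeta_1\wedge(\zeta_2\vee\zeta_3\vee\zeta_4)=\omega,
\]
and similarly for the other $\zeta_i$, so $\alpha=\omega$. Thus the top of the frame restricts to
the equality on $E$. Since $(x,y)\in\alpha$ implies $(x^\circ,y^\circ)\in\alpha$, it is vertical.

For (3), take a chain $x=x_0,\dots,x_n=e$ whose consecutive pairs are in $\theta\cup\sigma$, and let
$f=x_0^\circ+\dots+x_n^\circ$. Then $e\preceq f$. As $\sigma$ is vertical, all the $x_i^\circ$ are
$\theta$-related to $e$, and hence so is $f$. The elements $x_i+f$ belong to the group $A_f$, and
the difference of two consecutive ones lies in $\theta_f\cup\sigma_f$. The sum of these differences
is $x+f$, because $e+f=f$ is the zero of $A_f$.
\end{proof}

\section{Identities that force the quasi-identity}

In this section, we assume that there is also a binary operation $d$ such that
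\begin{equation}\tag{S3}
x+d(y,y)=x,\qquad d(x,y)^\circ=d(x,y).
\end{equation}
It is useful to think of $d(x,y)$ as a rough distance of $x$ and $y$. For $k\in\N$, let
\[
D_k(y_0,\dots,y_k)=y_0^\circ+d(y_0,y_1)+\dots+d(y_{k-1},y_k).
\]
For unary terms $\rho,h,g$ and $g'$, we consider the identities
\begin{gather}
\rho(x^\circ)=x^\circ,\qquad 2\rho(x)=x^\circ,\tag{R}\\
g(x^\circ)=g'(x^\circ)=x^\circ,\qquad
h(\rho(x)+y^\circ)+g'(x)=g(x)+h(x^\circ+y^\circ),\tag{H}\\
h(y_k^\circ)\preceq D_k(y_0,\dots,y_k).\tag{B$_k$}
\end{gather}
The special case of (H) in which $g(x)=2x$ and $g'(x)=x^\circ$ is denoted by (H$_0$).

The following lemma is the main step towards $Q$. It is essential that the number $k$ in it may
depend on the algebra, on the element $x$ and on the term $\rho$.

\begin{lemma}\label{key}
Let $\alg A$ satisfy {\rm(S1)--(S3)}, and suppose that some congruences of $\alg A$ satisfy the
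premises of $Q$ with $\omega=0$. Let $e\in E$ and $x\in p_e$, and let $\rho$ be a unary term that
satisfies {\rm(R)} in $\alg A$. Then there is a $k\in\N$ with the following property. Whenever the
unary terms $h,g,g'$, together with $\rho$, satisfy {\rm(H)} and {\rm(B$_k$)} in $\alg A$, we have
$(g(x),g'(x))\in u$.
\end{lemma}

\begin{proof}
Let $\theta=\beta\vee\gamma$. By Lemma~\ref{vertical}, the congruences below $\alpha$ are vertical,
and the subgroups $(\zeta_i)_e$ form a frame in $\Sub(\alpha_e)$ with bottom $0$ and top $\alpha_e$.

Since $(x,e)\in p$ and $\rho(e)=e$, we have $\rho(x)\in p_e$. Moreover, $2\rho(x)=e$. So item (1) of
Lemma~\ref{frame} gives $\rho(x)\in(p\wedge(q\vee r))_e$. By the last premise of $Q$,
$\rho(x)\in(\theta\vee\sigma)_e$. Now item (3) of Lemma~\ref{vertical} yields an $f\in E$ with
$e\preceq f$ and $(e,f)\in\theta$, and elements $v\in\theta_f$ and $w\in\sigma_f$ such that
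$\rho(x)+f=v+w$. Both $\rho(x)+f$ and $w$ are in $\alpha_f$. Hence
$v\in\alpha_f\cap\theta_f=\{f\}$, and so
\begin{equation}\label{deep}
(\rho(x)+f,\ f)\in\sigma .
\end{equation}

Choose a chain $e=y_0,y_1,\dots,y_k=f$ whose consecutive pairs are in $\beta\cup\gamma$. We show that
this $k$ has the required property. Let $c=D_k(y_0,\dots,y_k)$, and let $b$ be the sum of $e$ and of
those $d(y_i,y_{i+1})$ for which $(y_i,y_{i+1})\in\beta$. If $(y_i,y_{i+1})$ belongs to a congruence,
then $d(y_i,y_{i+1})$ is congruent to $d(y_i,y_i)$, which is a neutral element for $+$ by (S3).
Therefore
\begin{equation}\label{short}
(e,b)\in\beta\quad\text{and}\quad(b,c)\in\gamma .
\end{equation}

Suppose that $h,g,g'$ satisfy (H) and (B$_k$). Since $(x,e)\in\alpha$ and $g(e)=g'(e)=e$, both $g(x)$
and $g'(x)$ are in $\alpha_e$. By (H) and \eqref{deep},
\[
g(x)+h(f)\;=\;h(\rho(x)+f)+g'(x)\;\mathrel\sigma\;h(f)+g'(x).
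\]
By (B$_k$), we have $h(f)+c=c$. So, by adding $c$ to both sides, we obtain that
$(g(x)+c,\ g'(x)+c)\in\sigma$. Then \eqref{short} gives
\[
(g(x)+b,\ g'(x)+b)\in\alpha\wedge(\gamma\vee\sigma).
\]
Finally, $g(x)=g(x)+e$ is $\beta$-related to $g(x)+b$, and $g'(x)$ is $\beta$-related to $g'(x)+b$.
Hence $(g(x),g'(x))\in\beta\vee(\alpha\wedge(\gamma\vee\sigma))$. This pair is also in $\alpha$, so it
is in $u$.
\end{proof}

\begin{lemma}\label{double}
Let $\alg A$ satisfy {\rm(S1)} and {\rm(S2)}, and suppose that some congruences of $\alg A$ satisfy
the premises of $Q$ with $\omega=0$. If $2x\in u_e$ for all $e\in E$ and $x\in p_e$, then the
conclusion of $Q$ holds.
\end{lemma}

\begin{proof}
The congruences $\zeta_1,\dots,\zeta_4$ and $u$ are below the vertical congruence $\alpha$. So, by
item (1) of Lemma~\ref{vertical}, it suffices to check the conclusion in $\Sub(\alpha_e)$ for each
$e\in E$. There it holds by item (4) of Lemma~\ref{frame} with $X=u_e$.
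\end{proof}

The two lemmas have the following immediate consequence.

\begin{corollary}\label{suff}
Suppose that a variety satisfies {\rm(S1)--(S3)}, and that it has unary terms $\rho$ and $h$ that
satisfy {\rm(R)}, {\rm(H$_0$)} and {\rm(B$_k$)} for all $k\in\N$. Then it satisfies $Q$.
\end{corollary}

\section{Structures in which the quasi-identity fails}

We define a relational structure $\mB_\kappa$ for every function $\kappa\colon\N\to\N$. It is built
from an infinite path and an abelian group, and we describe the path first.

Let $\beta_0$ and $\gamma_0$ be the equivalences on $\N$ with the blocks
\[
\{0\},\{1,2\},\{3,4\},\dots\qquad\text{and}\qquad\{0,1\},\{2,3\},\{4,5\},\dots,
\]
respectively. Let $\med$ be the ternary median operation of $\N$. For $a,a',k\in\N$, let
$\tau_k(a)=\min(2,\max(0,a-4k))$ and
\[
\delta(a,a')=
\begin{cases}
0&\text{if }(a,a')\in\beta_0,\\
1&\text{if }(a,a')\in(\gamma_0\circ\beta_0\circ\gamma_0)\setminus\beta_0,\\
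2&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{path}
The following hold.
\begin{enumerate}
\item The operations $\max$, $\med$, $\delta$ and $\tau_k$ preserve $\beta_0$ and $\gamma_0$.
\item $\tau_0(a)\le a$ and $\tau_{k+1}(a')\le\max(\tau_k(a),\delta(a,a'))$.
\item If $l\le k$, then $\tau_k(a_l)\le\max(a_0,\delta(a_0,a_1),\dots,\delta(a_{l-1},a_l))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blocks of $\beta_0$ and $\gamma_0$ are intervals, so $\max$ and $\med$ preserve these equivalences.
An operation with values in $\{0,1,2\}$ preserves $\beta_0$ if the preimage of $\{0\}$ is invariant
under $\beta_0$ in each coordinate. It preserves $\gamma_0$ if the preimage of $\{0,1\}$ is invariant
under $\gamma_0$ in each coordinate. For $\delta$, these preimages are $\beta_0$ and
$\gamma_0\circ\beta_0\circ\gamma_0$. For $\tau_k$, they are $\{0,\dots,4k\}$ and $\{0,\dots,4k+1\}$.
This proves (1).

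The first inequality in (2) is clear, and so is the second if $\delta(a,a')=2$. Otherwise $a'\le a+3$,
whence $\tau_{k+1}(a')\le\tau_k(a)$. Item (3) follows from (2) by induction on $l$, since
$\tau_k\le\tau_l$.
\end{proof}

Let $K$ be the direct sum of a cyclic group of order $4$ generated by $\varepsilon$ and cyclic groups of
order $2$ generated by $\varepsilon_0,\varepsilon_1,\dots$ For $n\in\N$, we define the endomorphisms
$\lambda_n$ and $\mu_n$ of $K$ by
\[
\lambda_n(\varepsilon)=\varepsilon_n,\qquad \mu_n(\varepsilon_n)=2\varepsilon,
\]
where both maps send all other generators to $0$. Then $2\lambda_n=0$, $\lambda_n(K[2])=0$, and
$\mu_n\lambda_n$ is multiplication by $2$. The endomorphisms of $K$ act on $K^3$ coordinatewise.

Fix $\kappa\colon\N\to\N$. Let $U(0)=U(1)=0$, and for $a\ge2$, let $U(a)$ be the subgroup of $K$ generated
by $2\varepsilon$ and by the $\varepsilon_n$ with $4\kappa(n)+2\le a$. The $U(a)$ form an increasing chain
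whose union is $K[2]$.

\begin{definition}
Let $B=\N\times\N\times K^3$. We call $i$ the \emph{index} of the element $(a,i,v)$. For a map
$X\colon\N\to\Sub(K^3)$, let
\[
[X]=\bigl\{((a,i,v),(a,i,v'))\colon a,i\in\N,\ v-v'\in X(a)\bigr\}.
\]
We identify a subgroup of $K^3$ with the corresponding constant map. The structure $\mB_\kappa$ has the base
set $B$ and the following nine equivalences.
\begin{itemize}
\item $\omega=[0]$ and $\alpha=[K^3]$.
\item $\zeta_j=[Z_j]$, where $Z_1,\dots,Z_4$ is the standard frame of $K^3$.
\item $\sigma=[X]$, where $X(a)=U(a)^3$.
\item $\beta$ and $\gamma$ consist of the pairs $((a,i,v),(a',i,v))$ with $(a,a')\in\beta_0$ and
$(a,a')\in\gamma_0$, respectively.
\end{itemize}
An operation on $B$ is a \emph{polymorphism} of $\mB_\kappa$ if it preserves these equivalences.
\end{definition}

\begin{lemma}\label{fail}
If the basic operations of an algebra $\alg B$ on $B$ are polymorphisms of $\mB_\kappa$, then $Q$ fails in
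$\Con\alg B$.
\end{lemma}

\begin{proof}
The nine equivalences are congruences of $\alg B$, so it suffices to show that they violate $Q$ in $\Eq(B)$.
The map $X\mapsto[X]$ is a lattice embedding of $\Sub(K^3)^{\N}$ into $\Eq(B)$. So (F) holds, and
$p\wedge(q\vee r)\le[K[2]^3]$ by item (1) of Lemma~\ref{frame}. The blocks of $\beta\vee\gamma$ are the sets
$\N\times\{i\}\times\{v\}$, and hence $\alpha\wedge(\beta\vee\gamma)=\omega$. If $v-v'\in K[2]^3$, then
$v-v'\in U(a')^3$ for some $a'$, and for all $a$ and $i$,
\[
(a,i,v)\mathrel{(\beta\vee\gamma)}(a',i,v)\mathrel\sigma(a',i,v')\mathrel{(\beta\vee\gamma)}(a,i,v').
\]
Thus $p\wedge(q\vee r)\le\beta\vee\gamma\vee\sigma$. The remaining premises are obvious.

For any $X$, we have $\alpha\wedge(\gamma\vee[X])=[X']$, where $X'(a)$ is the sum of the $X(a')$ over the
$\gamma_0$-block of $a$. The same holds for $\beta$ and $\beta_0$. The $\beta_0$-block of $0$ is $\{0\}$, and
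its $\gamma_0$-block is $\{0,1\}$. Therefore $u=[Y]$ for a map $Y$ with $Y(0)=U(0)^3+U(1)^3=0$. If the
conclusion of $Q$ held, then by evaluating it at $a=0$, we would get $p\le q\vee r$ for the standard frame of
$K^3$. This contradicts item (3) of Lemma~\ref{frame}, as $2K\ne0$.
\end{proof}

The next lemma supplies all the polymorphisms that we need.

\begin{lemma}\label{pol}
The following hold.
\begin{enumerate}
\item Let $F$ and $F'$ be $n$-ary operations on $\N$, and let $\eta_1,\dots,\eta_n$ be endomorphisms of $K$.
Suppose that $F$ preserves $\beta_0$ and $\gamma_0$, and that $\eta_j(U(a_j))\subseteq U(F(a_1,\dots,a_n))$ for
all $j$ and all $a_1,\dots,a_n$. Then the operation that maps $(a_1,i_1,v_1),\dots,(a_n,i_n,v_n)$ to
\[
\bigl(F(a_1,\dots,a_n),\ F'(i_1,\dots,i_n),\ \eta_1v_1+\dots+\eta_nv_n\bigr)
\]
is a polymorphism of $\mB_\kappa$.
\item Let $f_0,f_1,\dots$ be $n$-ary polymorphisms of $\mB_\kappa$. Then the operation that maps
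$(x_1,\dots,x_n,z)$ to $f_i(x_1,\dots,x_n)$, where $i$ is the index of $z$, is a polymorphism of $\mB_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the operation preserves $\alpha$ by its form. It preserves the $\zeta_j$, because the subgroups $Z_j$
are invariant under the endomorphisms of $K$. The first assumption yields that it preserves $\beta$ and
$\gamma$, and the second that it preserves $\sigma$. Item (2) holds because two elements that are related by any
of the nine equivalences have the same index.
\end{proof}

For $x=(a,i,v)$, $y=(a',i',v')$, $z=(a'',i'',v'')$ and $n,k\in\N$, we define
\begin{align*}
x+y&=(\max(a,a'),\ \max(i,i'),\ v+v'),\\
m(x,y,z)&=(\med(a,a',a''),\ \med(i,i',i''),\ 0),\\
d(x,y)&=(\delta(a,a'),0,0),\\
S(x)&=(0,i+1,0),\\
\rho_n(x)&=(a,i,\lambda_nv),\\
h_{n,k}(x)&=(\tau_k(a),0,\mu_nv).
\end{align*}
Notice that $x^\circ=(a,i,0)$ and $S^n(d(x,x))=(0,n,0)$.

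\begin{lemma}\label{ops}
The following hold.
\begin{enumerate}
\item The operations $+$, $m$, $d$, $S$ and $\rho_n$ are polymorphisms of $\mB_\kappa$, and so is $h_{n,k}$ if
$k\le\kappa(n)$.
\item The operations $+$, $m$ and $d$ satisfy {\rm(S1)--(S3)}.
\item The operations $\rho=\rho_n$ and $h=h_{n,k}$ satisfy {\rm(R)}, {\rm(H$_0$)} and {\rm(B$_l$)} for all
$l\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we apply item (1) of Lemma~\ref{pol}. The condition on $F$ holds by Lemma~\ref{path}. The condition on
$U$ is trivial for $m$, $d$ and $S$. It holds for $+$ since $U$ is increasing, and for $\rho_n$ since
$\lambda_n(U(a))=0$. Let $k\le\kappa(n)$. If $\mu_n(U(a))\ne0$, then $a\ge4\kappa(n)+2\ge4k+2$. In this case
$\tau_k(a)=2$, and $\mu_n(U(a))\subseteq2K\subseteq U(2)$. So the condition holds for $h_{n,k}$ as well.

Item (2) and the identities (R) are immediate from the definitions. Let $x=(a,i,v)$ and $y=(a',i',v')$. Since
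$\mu_n\lambda_nv=2v$, both $h(\rho(x)+y^\circ)+x^\circ$ and $2x+h(x^\circ+y^\circ)$ are equal to
\[
\bigl(\max(a,\tau_k(\max(a,a'))),\ i,\ 2v\bigr).
\]
So (H$_0$) holds. Finally, (B$_l$) follows from item (3) of Lemma~\ref{path}.
\end{proof}

\section{Congruence quasi-identities and Maltsev conditions}

\subsection{Weak Maltsev conditions}

We are ready to prove our main result.

\begin{theorem}\label{main}
There are varieties $\var V$ and $\var W$ of finite signature that satisfy the same strong Maltsev conditions,
such that $\var V$ satisfies $Q$ and $\var W$ does not. Consequently, $Q$ is not equivalent to any weak Maltsev
condition.
\end{theorem}

\begin{proof}
Let $\kappa(n)=n$ for all $n$. We define two binary operations on $B$ by
\[
\bar\rho(x,z)=\rho_n(x)\quad\text{and}\quad\bar h(x,z)=h_{n,n}(x),
\quad\text{where $n$ is the index of $z$.}
\]
Let $\var W$ be the variety generated by $\alg B=(B;+,m,d,S,\bar\rho,\bar h)$. By Lemmas~\ref{pol}
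and~\ref{ops}, the basic operations of $\alg B$ are polymorphisms of $\mB_\kappa$. So $\var W$ does not satisfy
$Q$ by Lemma~\ref{fail}.

We add two unary symbols $\rho$ and $h$ to the signature of $\var W$. Let $\var V$ be the variety defined by the
identities of $\var W$ together with (R), (H$_0$) and (B$_k$) for all $k\in\N$. The identities of $\var W$
include (S1)--(S3), so $\var V$ satisfies $Q$ by Corollary~\ref{suff}.

Clearly, every strong Maltsev condition that holds in $\var W$ holds in $\var V$. Conversely, suppose that some
terms of $\var V$ witness a strong Maltsev condition $M$. The finitely many identities involved follow from
finitely many defining identities of $\var V$. So, for some $n$, they follow from the identities of $\var W$,
(R), (H$_0$) and the (B$_k$) with $k\le n$. By item (3) of Lemma~\ref{ops}, all of these hold in $\alg B$ if we
interpret $\rho$ as $\rho_n$ and $h$ as $h_{n,n}$. But
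\[
\rho_n(x)=\bar\rho(x,S^n(d(x,x)))\quad\text{and}\quad h_{n,n}(x)=\bar h(x,S^n(d(x,x)))
\]
are term operations of $\alg B$. Hence $\var W$ satisfies $M$.

It follows that $\var V$ and $\var W$ satisfy the same weak Maltsev conditions, so none of these conditions is
equivalent to $Q$.
\end{proof}

\subsection{Finitely presented varieties}

A \emph{finite presentation} of a variety consists of a finite signature and a finite set of defining identities.
The finite presentations that satisfy a given strong Maltsev condition can be effectively enumerated. So, by the
Pixley--Wille theorem, those that satisfy a given congruence identity form a $\Pi^0_2$ set. For $Q$, the
corresponding set is as complicated as it can be.

\begin{theorem}\label{complete}
The set of finite presentations of varieties that satisfy $Q$ is $\Pi^1_1$-complete.
\end{theorem}

\begin{proof}
Suppose that $Q$ fails in $\Con\alg A$, where $\alg A$ has a finite signature. Expand $\alg A$ by the values of all
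subterms of $Q$, regarded as binary relations, and take a countable elementary substructure. Meets and joins of
these relations are preserved, since the existence of a chain of a given length is a first-order statement. So $Q$
fails in a countable member of the variety. The existence of such a member is a $\Sigma^1_1$ property of the
presentation. Hence our set is $\Pi^1_1$.

For hardness, we use the classical fact that it is a $\Pi^1_1$-complete problem to decide whether a tree
$T\subseteq\N^{<\N}$, given by a primitive recursive definition, has no infinite branch,
see~\cite[Chapter~16]{R}. We shall compute from $T$ a finite presentation of a variety $\var V_T$ that satisfies
$Q$ if and only if $T$ has no infinite branch.

We may assume that $T$ is \emph{upward closed}: if $s\in T$ and $s'\ge s$ coordinatewise, where $s$ and $s'$ have
the same length, then $s'\in T$. Indeed, the upward closure of $T$ is a primitive recursive tree, and by K\H onig's
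lemma it has an infinite branch only if $T$ has one.

Fix a standard primitive recursive bijective coding of the finite sequences by the positive integers, in which the
empty sequence has code $1$. We write $|s|$ for the length of $s=(s_0,\dots,s_{|s|-1})$, and $s^\frown k$ for the
sequence obtained by appending $k$ to $s$. Let $J(n,k)$ be the code of $s^\frown k$ if $n$ is the code of $s$, and
let $J(0,k)=0$. Let $N(n)=n$ if $n$ is the code of a sequence outside $T$, and let $N(n)=0$ otherwise. We compute
primitive recursive definitions of $J$ and $N$.

The signature of $\var V_T$ consists of $+,m,d$, the unary symbols $S$ and $\nu$, the binary symbols $\rho,g,t$, the
ternary symbol $h$, and a symbol for each function other than the successor that occurs in the definitions of $J$ and
$N$. Under (S1) and (S3), the term $d(x,x)$ is constant. We denote it by $\underline0$, and we write $\underline n$
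for $S^n(\underline0)$. The defining identities of $\var V_T$ are (S1)--(S3) and the following ones.
\begin{enumerate}
\item[(a)] $\nu(\underline0)=\underline0$, $\nu(S(z))=S(z)$, and the equations in the definitions of $J$ and $N$,
written with $\underline0$ and $S$, where each variable $z$ is replaced by $\nu(z)$.
\item[(b)] $\rho(x^\circ,z)=x^\circ$, $\ 2\rho(x,z)=x^\circ$, $\ g(x^\circ,z)=x^\circ$.
\item[(c)] $g(x,\underline1)=2x$, $\ g(x,N(z))=x^\circ$.
\item[(d)] $h(\rho(x,z)+y^\circ,z,w)+g(x,J(z,w))=g(x,z)+h(x^\circ+y^\circ,z,w)$.
\item[(e)] $t(y,\underline0)\preceq y^\circ$, $\ t(y',S(w))\preceq t(y,w)+d(y,y')$,
$\ h(y^\circ,z,w)\preceq t(y,w)$.
\end{enumerate}

\begin{cla1}
If $\var V_T$ does not satisfy $Q$, then $T$ has an infinite branch.
\end{cla1}

\begin{claimproof}
By (a), the term $\nu$ fixes the numerals $\underline n$, and the symbols $J$ and $N$ take their correct values on
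numerals. For a sequence $s$ with code $n$ and for $k\in\N$, let
\[
\rho_s(x)=\rho(x,\underline n),\qquad g_s(x)=g(x,\underline n),\qquad
h_{s,k}(x)=h(x,\underline n,\underline k).
\]
By (b) and (d), the term $\rho_s$ satisfies (R), and the terms $\rho_s,h_{s,k},g_s,g_{s^\frown k}$ satisfy (H) in the
roles of $\rho,h,g,g'$. The first two identities in (e) give
$t(y_k,\underline k)\preceq D_k(y_0,\dots,y_k)$ by induction on $k$. So, by the third one, $h_{s,k}$ satisfies (B$_k$).

Suppose that $Q$ fails in $\Con\alg A$ where $\alg A\in\var V_T$. We may assume that $\omega=0$. By
Lemma~\ref{double}, there are $e\in E$ and $x\in p_e$ with $(2x,e)\notin u$. Call a sequence $s$ \emph{alive} if
$(g_s(x),e)\notin u$. By (c), the empty sequence is alive, and every alive sequence belongs to $T$. If $s$ is alive,
then Lemma~\ref{key} applied to $\rho_s$ yields a $k$ such that $(g_s(x),g_{s^\frown k}(x))\in u$. Then $s^\frown k$ is
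also alive. By repeating this step, we obtain an infinite branch of $T$.
\end{claimproof}

\begin{cla2}
If $T$ has an infinite branch, then $\var V_T$ does not satisfy $Q$.
\end{cla2}

\begin{claimproof}
Let $\kappa\colon\N\to\N$ be an infinite branch of $T$. Call a sequence $s$ \emph{high} if $s_j>\kappa(j)$ for all
$j<|s|$. The empty sequence is high, and every high sequence is in $T$, because $T$ is upward closed.

We define an algebra on $B$. The operations $+,m,d,S$ are those of Section~4, and $\nu(a,i,v)=(0,i,0)$. The symbol of
a primitive recursive function $f$ maps elements of indices $i_1,\dots,i_l$ to $(0,f(i_1,\dots,i_l),0)$. For
$x=(a,i,v)$, an element $z$ of index $n$ and an element $w$ of index $k$, let $t(x,w)=(\tau_k(a),0,0)$ and
\begin{align*}
\rho(x,z)&=\begin{cases}
\rho_{|s|}(x)&\text{if $n$ codes a sequence $s$,}\\
x^\circ&\text{if }n=0,\end{cases}\\
g(x,z)&=\begin{cases}
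2x&\text{if $n$ codes a high sequence,}\\
x^\circ&\text{otherwise,}\end{cases}\\
h(x,z,w)&=\begin{cases}
h_{|s|,k}(x)&\text{if $n$ codes a high sequence $s$ and $k\le\kappa(|s|)$,}\\
(0,0,0)&\text{otherwise.}\end{cases}
\end{align*}
By Lemmas~\ref{path}, \ref{pol} and~\ref{ops}, all of these operations are polymorphisms of $\mB_\kappa$. So, by
Lemma~\ref{fail}, it suffices to check the identities (a)--(e).

The identities in (a) hold, since the image of $\nu$ is a copy of $\N$ on which the symbols have their usual meaning.
The identities in (b) are clear. Those in (c) hold because the empty sequence is high and no value of $N$ codes a high
sequence. The identities in (e) follow from item (2) of Lemma~\ref{path} and the definition of $h$.

It remains to verify (d). If $n$ codes a high sequence $s$ and $k\le\kappa(|s|)$, then $s^\frown k$ is not high. So (d)
is the identity (H$_0$) for $\rho_{|s|}$ and $h_{|s|,k}$, which holds by Lemma~\ref{ops}. In every other case, both
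occurrences of $h$ have the value $(0,0,0)$, and $J(n,k)$ codes a high sequence if and only if $n$ does. Then both sides
of (d) are equal to $g(x,z)$.
\end{claimproof}

The two claims show that $T\mapsto\var V_T$ is the required reduction.
\end{proof}

\subsection{Idempotent reducts}

For congruence permutable varieties, every lattice quasi-identity is equivalent to a Maltsev condition by~\cite{C3}.
Our last theorem shows that even in this case the condition cannot always be chosen idempotent.

\begin{theorem}\label{idem}
There is a twelve-element algebra that generates a congruence permutable variety $\var U$ such that $\var U$ satisfies
$Q_0$, but $\var U_{\Id}$ does not. Consequently, $Q_0$ is not equivalent to any conjunction of idempotent Maltsev
conditions.
\end{theorem}

\begin{proof}
Let $C=C_0\cup C_1$, where $C_0=\{0\}\times\Z_4\times\{0\}$ and $C_1=\{1\}\times\Z_4\times\Z_2$. For elements
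$x_j=(a_j,b_j,c_j)$ of $C$, we define
\begin{align*}
x_1+x_2&=(\max(a_1,a_2),\ b_1+b_2,\ c_1+c_2),\\
m(x_1,x_2,x_3)&=(\med(a_1,a_2,a_3),0,0),\\
\rho(x_1)&=(1,\ 0,\ b_1\bmod2),\\
h(x_1,x_2)&=(a_2,\ 2c_1,\ 0),\\
M(x_1,x_2,x_3)&=(a,\ b_1-b_2+b_3,\ a(c_1-c_2+c_3)).
\end{align*}
Here $c\mapsto2c$ is the embedding of $\Z_2$ into $\Z_4$, and $a=(a_1-a_2+a_3)\bmod2$. Let $\var U$ be the variety
generated by $\alg C=(C;+,m,\rho,h,M)$. Since $M(x,y,y)=M(y,y,x)=x$ holds in $\alg C$, the variety $\var U$ is
congruence permutable. It also satisfies (S1), (S2) and
\begin{equation}\label{small}
2\rho(x)=\rho(x)^\circ=\rho(x^\circ),\qquad h(\rho(x),x)=2x,\qquad h(2y,x)=x^\circ .
\end{equation}

Suppose that some congruences of $\alg A\in\var U$ satisfy the premises of $Q_0$ with $\omega=0$. By
Lemma~\ref{vertical} and item (2) of Lemma~\ref{frame}, $\alpha$ is vertical and $\alpha_e[2]\subseteq2\alpha_e$ for
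all $e\in E$. Let $x\in\alpha_e$ and $f=\rho(e)$. By \eqref{small}, we have $f\in E$ and $\rho(x)\in\alpha_f[2]$. So
$\rho(x)=2y$ for some $y$, and
\[
2x=h(\rho(x),x)=h(2y,x)=e.
\]
Hence $\alpha_e=\alpha_e[2]\subseteq2\alpha_e=\{e\}$ for all $e\in E$, that is, $\alpha=0$. Thus $\var U$ satisfies $Q_0$.

We regard $C_0$ and $C_1$ as the groups $\Z_4$ and $\Z_4\times\Z_2$. Every basic operation of $\alg C$ maps each product
$C_{a_1}\times\dots\times C_{a_n}$ into $C_0$ or into $C_1$ by a group homomorphism. This property is inherited by the
term operations. So an idempotent $n$-ary term operation restricts to a group homomorphism from $C_0^n$ to $C_0$, that
is, to a linear combination over $\Z_4$. Therefore $\var U_{\Id}$ contains an algebra on $\Z_4^3$ in which the cosets of
any subgroup are the blocks of a congruence. Since $\Z_4[2]=2\Z_4$, the standard frame of $\Z_4^3$ satisfies the premises
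of $Q_0$ by item (2) of Lemma~\ref{frame}. It does not satisfy the conclusion.
\end{proof}

We close the paper with some remarks on the limits of Theorem~\ref{main}. The variety $\var W$ in it cannot be chosen
locally finite. Indeed, a locally finite variety has only finitely many inequivalent terms of each arity. If it satisfies
all strong Maltsev conditions of $\var V$, then by compactness its terms yield an interpretation of all operations and
identities of $\var V$ at once, and so it inherits the congruence quasi-identities of $\var V$. By~\cite{C3}, the two
varieties cannot be congruence $n$-permutable for any $n$ either. We do not know whether they can be congruence modular,
that is, whether the theorem of Cz\'edli and Horv\'ath has a counterpart for quasi-identities.

\end{document}
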